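# Diagonal hyperbolic systems with monotone data: existence, optimality of the $L\log L$ condition, and non-uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** El Hajj and Monneau constructed global continuous solutions of diagonal hyperbolic systems whose velocities have a copositive Jacobian, for nondecreasing data with derivative in $L\log L$. We obtain such solutions under a weaker condition on the velocities. When this condition holds strictly, every bounded nondecreasing datum has a solution that is Hölder continuous for positive times. We then show that, in the original theorem, the growth $w\ln w$ cannot be replaced by any $o(w\ln w)$. Finally, we answer the uniqueness question of El Hajj and Monneau in the negative, even for $C^\infty$ data.

**AMS Classification:** 35L45, 35L60, 35A02.

**Key words:** diagonal hyperbolic systems, gradient entropy, Zygmund space, non-uniqueness.

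## 1. Introduction and main results

### 1.1 Setting of the problem

Let $U\subset\mathbb R^M$ be a closed box. We study the system
$$\partial_tu^i+a^i(u)\,\partial_xu^i=0,\qquad i=1,\dots,M,\tag{P}$$
with nondecreasing initial data $u_0:\mathbb R\to U$. Monotonicity is understood componentwise. We write $a^i_{,j}=\partial a^i/\partial u^j$ and $w=\partial_xu$.

A *monotone solution* on $[0,T)$ is a continuous map $u:[0,T)\times\mathbb R\to U$ that is nondecreasing in $x$, equals $u_0$ at $t=0$, and solves (P) in distributions. The product makes sense because $w^i$ is a measure.

El Hajj and Monneau [6, 7] make three assumptions:

- **(H1)** $a\in C^\infty(U;\mathbb R^M)$.
- **(H2)** $\sum_{i,j}a^i_{,j}(u)\xi_i\xi_j\ge0$ for all $u\in U$ and $\xi\in[0,\infty)^M$.
- **(H3)** $w_0=\partial_xu_0$ is a function and $\int w_0^i\ln(1+w_0^i)<\infty$ for each $i$.

Their theorem gives a global monotone solution with a logarithmic modulus of continuity and the gradient entropy estimate
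$$\sum_i\int\bar f(w^i(t))\,dx+\int_0^t\!\!\int\sum_{i,j}a^i_{,j}(u)w^iw^j\,dx\,ds\le C_T\qquad(t\le T),\tag{1.1}$$
where $\bar f(w)=(w\ln w+1/e)\mathbf 1_{\{w\ge1/e\}}$. They ask whether this solution is unique.

For $\nu\ge0$, we replace (H2) by the following condition.

- **(K$_\nu$)** There is $\theta\in C^\infty(U;\mathbb R^M)$ such that the matrix
$$B_{ij}=a^i_{,j}+(a^j-a^i)\,\theta^i_{,j}$$
satisfies $\xi\cdot B(u)\xi\ge\nu|\xi|^2$ for all $u\in U$ and $\xi\in[0,\infty)^M$.

### 1.2 Main results

**Theorem 1.1 (Global existence).** *Assume (H1) and (K$_\nu$), and let $u_0:\mathbb R\to U$ be nondecreasing.*

*i) If $\nu=0$ and (H3) holds, there is a monotone solution on $[0,\infty)$ such that, with $f(w)=w\ln(1+w)$,*
$$\sum_i\int f(w^i(t))\,dx\le\sum_i\int f(w_0^i)\,dx+C(1+t).$$
*For $\delta,h>0$ and $t+\delta\le T$, it satisfies*
$$|u(t+\delta,x+h)-u(t,x)|\le \frac{C_T}{\ln(1+1/(\delta+h))}.$$

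*ii) If $\nu>0$, no further assumption on $u_0$ is needed. There is a solution, continuous and nondecreasing in $x$ for $t>0$, with $u(t)\to u_0$ in $L^1_{loc}$ as $t\to0$ and*
$$\|w(t)\|_{L^p}\le Ct^{-(1-1/p)},\qquad |u(t+\delta,x+h)-u(t,x)|\le C\Big(\frac{\delta+h}{t}\Big)^{1-1/p}.$$
*Here $p>1$ and $C$ do not depend on $u_0$. If $u_0$ is continuous, then $u$ is a monotone solution on $[0,\infty)$.*

The choice $\theta=0$ in i) recovers the existence result of [6, 7]. We keep a dissipation term as in (1.1) for the viscous approximations (Proposition 3.1), and we do not claim it for the limit. The choice $\theta^i=K\sum_{j>i}u^j$, with $K$ large, covers the systems with $a^1<\dots<a^M$ and $a^i_{,i}\ge0$.

For two classes of systems, the strict condition need only be checked where speeds coincide. Call a nonzero $\xi\in[0,\infty)^M$ *resonant at $u$* if $a^i(u)=a^j(u)$ whenever $\xi_i\xi_j>0$.

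**Corollary 1.2 (A local criterion).** *Assume (H1).*

*i) Let $M=2$, or let $a=\nabla Q$ be a gradient. If $\xi\cdot Da(u)\xi>0$ for every $u\in U$ and every $\xi$ resonant at $u$, then Theorem 1.1 ii) applies.*

*ii) Let $a=\nabla Q$. If $\xi\cdot Da(u)\xi<0$ for some interior point $u$ and some $\xi$ resonant at $u$, then some smooth nondecreasing datum has no global monotone solution.*

For example, i) applies to $a^1=u^1+2(u^1-u^2)^3$, $a^2=u^2$ on $[0,1]^2$. This system is not strictly hyperbolic, and it violates (H2) at $u=(1,0)$, $\xi=(1,3)$.

One would like to drop (H3) for continuous data when $\nu=0$ as well. This is impossible.

**Theorem 1.3 (Optimality of $L\log L$).** *Let $\Phi:[0,\infty)\to[0,\infty)$ be nondecreasing, with $\Phi(0)=0$ and $\Phi(w)=o(w\ln w)$ at infinity. There are a $4\times4$ system satisfying (H1), (H2) and an absolutely continuous nondecreasing datum with $\sum_i\int\Phi(w_0^i)<\infty$, for which no monotone solution exists on any interval $[0,T)$.*

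In the last theorem, a *modulus* is a continuous concave function $\omega\not\equiv0$ on $[0,\infty)$ that vanishes at $0$, is nondecreasing, and is constant on $[1,\infty)$.

**Theorem 1.4 (Uniqueness and its failure).**

*i) Assume (H1). Suppose the components of a monotone solution have modulus $\omega$ in $x$, uniformly in $t$, with $\int_0^1dh/\omega(h)=\infty$. Then it is the only monotone solution with its initial data.*

*ii) Let $\omega$ be a modulus with $\int_0^1dh/\omega(h)<\infty$. The problem*
$$\partial_tu^1+u^2\partial_xu^1=0,\qquad\partial_tu^2+u^1\partial_xu^2=0,\qquad u_0=\big(\omega(x^+),-\omega(x^-)\big),\tag{1.2}$$
*which satisfies (H1) and (H2), has a continuum of global monotone solutions, one of them stationary. If $\omega'\in L\log L$, they all satisfy (1.1).*

*iii) There are a $4\times4$ system satisfying (H1), (H2) and a nondecreasing datum with $w_0\in C_c^\infty$ that has two monotone solutions on $[0,2)$, both satisfying (1.1). They are smooth and equal for $t<1$, and they differ at times arbitrarily close to $1$.*

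For $\omega(h)=2\sqrt{\min(h,1)}$ and $t\le1$, a second solution of (1.2) is
$$u^1=\frac xt+t,\qquad u^2=\frac xt-t\quad\text{for }|x|\le t^2,\qquad u=u_0\quad\text{elsewhere}.$$
Part iii) also shows that (H2) does not propagate Lipschitz regularity.

### 1.3 Related literature

The gradient entropy method comes from [3, 6, 7], and Section 3 builds on it. The corrector $\theta$ plays the role of the integrating factors of Lax [12].

For strictly hyperbolic systems, El Hajj and Monneau [8] proved existence and uniqueness of continuous solutions. Jourdain and Reygner [10] constructed stable semigroups under uniform strict hyperbolicity, and studied their continuity. Without strict hyperbolicity, unique Lipschitz solutions are known under further sign conditions on $Da$ [6, 8]. Monasse and Monneau [14] recovered the existence theorem under (H2) and (H3) by a numerical scheme. Al Zohbi, El Hajj and Jazar [1] treated arbitrary $BV$ data, with a weak notion of discontinuous viscosity solution.

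Chen, Vasseur and Yu [4] obtained non-unique continuous solutions of one-dimensional systems by convex integration. Their solutions are oscillatory, whereas ours are monotone. To our knowledge, the question of [6, 7] had remained open.

We use three classical ideas: Osgood's argument in Theorem 1.4 i), the integration of the Chaplygin system (1.2) in characteristic parameters (see for instance [11]), and minimal non-copositive matrices [5].

### 1.4 What remains open

Theorems 1.3 and 1.4 iii) use four equations and nonlinear velocities. We do not know whether they hold with fewer equations. We do not settle uniqueness, or the removal of (H3), for the dislocation model $a=Au$ with a general symmetric positive semidefinite $A$. We also do not decide whether the whole family of viscous approximations converges.

### 1.5 Organization of the paper

Section 2 describes solutions by their level curves and proves Theorem 1.4 i). Section 3 contains the a priori estimates, and Section 4 deduces Theorem 1.1 and Corollary 1.2. Section 5 prepares the counterexamples. Section 6 proves Theorem 1.3, and Section 7 completes the proof of Theorem 1.4.

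## 2. Level curves

**Lemma 2.1 (Level curves are characteristics).** *Let $b$ and $v$ be bounded and continuous on $[0,T)\times\mathbb R$, with $v$ nondecreasing in $x$. Then $\partial_tv+b\,\partial_xv=0$ if and only if the limits $v_\pm=v(t,\pm\infty)$ do not depend on $t$ and the level curves*
$$X(t,\alpha)=\min\{x:v(t,x)=\alpha\},\qquad v_-<\alpha<v_+,$$
*satisfy $\partial_tX=b(t,X)$. For the converse implication, almost every $\alpha$ suffices.*

**Proof.** If the equation holds, then $|\partial_tv|\le L\partial_xv$ with $L=\sup|b|$. Hence
$$v(s,x-L|t-s|)\le v(t,x)\le v(s,x+L|t-s|).\tag{2.1}$$
So $v_\pm$ are constant and $X$ is Lipschitz in $t$.

Let $\psi\in C^1$ have $\psi'$ compactly supported in $(v_-,v_+)$. By the chain rule for continuous $BV$ functions [2], $\psi(v)$ solves the same equation. Integration over $(s,t)\times\mathbb R$ gives
$$\int\psi'(\alpha)\Big[X(t,\alpha)-X(s,\alpha)-\int_s^tb(r,X(r,\alpha))\,dr\Big]d\alpha=0.$$
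The bracket is left-continuous in $\alpha$, so it vanishes identically.

Conversely, each function $\mathbf 1_{\{x\ge X(t,\alpha)\}}$ solves the equation, and $v-v_-$ is their integral in $\alpha$. $\square$

**Proof of Theorem 1.4 i).** Let $u$ have modulus $\omega$, and let $\tilde u$ be another monotone solution. Let $E(t)$ be the supremum of $|X^i-\tilde X^i|$ over all components and levels. It is finite, and
$$u^j(t,x-E)\le\tilde u^j(t,x)\le u^j(t,x+E).$$
Therefore $|\tilde u^j(t,\tilde X^i)-u^j(t,X^i)|\le\omega(2E)\le2\omega(E)$. Lemma 2.1 gives $E(t)\le C\int_0^t\omega(E)$, and Osgood's lemma gives $E=0$. $\square$

## 3. $\varepsilon$-uniform a priori estimates

In this section we assume (H1) and (K$_\nu$) with $\nu>0$. We take a nondecreasing $u_0:\mathbb R\to U$ with $w_0\in C_c^\infty$, and consider
$$\partial_tu^i+a^i(u)\partial_xu^i=\varepsilon\partial_{xx}u^i.\tag{P$_\varepsilon$}$$
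This problem has a global smooth solution with values in $U$, nondecreasing in $x$. This is standard, see [7, Section 2]. Each $w^i$ solves $L_iw^i=0$, where
$$L_iz=\partial_tz+\partial_x(a^i(u)z)-\varepsilon\partial_{xx}z.$$
Hence $\|w\|_{L^1}$ is bounded in terms of $U$, and $w$ and its derivatives decay rapidly in $x$. Moreover, $w^i>0$ for $t>0$ unless $w^i\equiv0$.

For smooth $g(u)$ and $\phi(w^i)$, direct differentiation gives
$$\begin{aligned}L_i(g\phi)={}&g\,(\phi-w^i\phi')\sum_ja^i_{,j}w^j+\phi\sum_jg_{,j}(a^i-a^j)w^j\\&-\varepsilon\Big[g\phi''(\partial_xw^i)^2+2\phi'\partial_xw^i\sum_jg_{,j}w^j+\phi\sum_{j,k}g_{,jk}w^jw^k\Big].\end{aligned}\tag{3.1}$$

**Proposition 3.1 (Corrected gradient estimates).** *There are $p>1$ and $C$, independent of $u_0$, such that for all sufficiently small $\varepsilon$ (depending on $u_0$, $a$, $\theta$, $\nu$) and all $t>0$,*
$$\|w(t)\|_{L^p}\le Ct^{-(1-1/p)},\tag{3.2}$$
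$$\sum_i\int f(w^i(t))+\frac12\int_0^t\!\!\int w\cdot Bw\le\sum_i\int f(w^i_0)+C_0(1+t).\tag{3.3}$$
*The constant $C_0$ depends only on $U$, $\max|Da|$ and $\max|\theta|$. In particular it does not depend on $\nu$.*

**Proof.**

**Step 1 (A weighted $L^p$ norm).** Put $p=1+\eta$. As $\eta\to0$, the function $\sum_ie^{\eta\theta^i}\xi_i^p(B\xi)_i$ tends to $\xi\cdot B\xi$, uniformly for $u\in U$ and unit vectors $\xi\ge0$. By homogeneity, we can fix $\eta>0$ so that it is at least $\frac\nu2|\xi|^{p+1}$ on the whole cone.

Use (3.1) with $g=e^{\eta\theta^i}$ and $\phi=(w^i)^p$. The first line equals $-\eta g\phi\,(Bw)_i$. Completing the square in $\partial_xw^i$ shows that the bracket is at least $-C|w|^{p+2}$. So $F=\sum_i\int e^{\eta\theta^i}(w^i)^p$ satisfies
$$F'\le-\Big(\frac{\eta\nu}2-C\varepsilon\|w\|_\infty\Big)\int|w|^{p+1}.\tag{3.4}$$

**Step 2 (Control of the viscous error).** Let $W(t)=\max_i\sup_{s\le t}\|w^i(s)\|_\infty$. Choose $c_0>0$ such that the parenthesis in (3.4) is at least $\eta\nu/4$ when $\varepsilon W\le c_0$. As long as this holds, $\|w\|_{L^p}\le C\|w_0\|_{L^p}$.

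Let $H_s$ be the heat kernel and $\tau=\min(t,c\varepsilon)$. Duhamel's formula gives
$$\|w^i(t)\|_\infty\le\|H_{\varepsilon\tau}*w^i(t-\tau)\|_\infty+\max|a^i|\,W(t)\int_0^\tau\frac{ds}{\sqrt{\pi\varepsilon s}}.$$
For small $c$, the last term is at most $W/2$. The first term on the right is at most $\|w_0\|_\infty$ if $\tau=t$, and at most $C\varepsilon^{-1/p}\|w_0\|_{L^p}$ otherwise. Thus
$$\varepsilon W\le2\varepsilon\|w_0\|_\infty+C\varepsilon^{1-1/p}\|w_0\|_{L^p}.\tag{3.5}$$
For small $\varepsilon$ the right side is less than $c_0$. By continuity, (3.5) then holds for all times.

Hölder's inequality and the $L^1$ bound give $\int|w|^{p+1}\ge cF^{p/(p-1)}$. Now (3.4) yields $F\le Ct^{-(p-1)}$, which is (3.2).

**Step 3 (The entropy).** We have $f-wf'=-w+w/(1+w)$ and $f''\ge1/(1+w)$. Add the identities (3.1) for $(g,\phi)=(1,f)$ and $(g,\phi)=(\theta^i,w^i)$, and complete the square. This gives
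$$\sum_iL_i\big(f(w^i)+\theta^iw^i\big)\le-w\cdot Bw+C_0|w|+C\varepsilon(1+|w|)|w|^2.$$
By (3.5), for small $\varepsilon$ the last term is at most $\frac\nu2|w|^2\le\frac12w\cdot Bw$. Integrating and using the $L^1$ bound proves (3.3). $\square$

## 4. Passage to the limit

### 4.1 Proof of Theorem 1.1

**Step 1 (Approximation).** Make $u_0$ constant outside $[-n,n]$ and mollify at scale $1/n$. In case i), this does not increase $\int f(w^i_0)$, by Jensen's inequality.

In case i), set $a^i_n=a^i+\frac1n\sum_ju^j$. This leaves the differences $a^j-a^i$ unchanged and adds $\frac1n(\sum_j\xi_j)^2$ to $\xi\cdot B\xi$. So $a_n$ satisfies (K$_{1/n}$) with the same $\theta$. In case ii), set $a_n=a$.

Let $u_n$ solve (P$_{\varepsilon_n}$) with these velocities and data, where $\varepsilon_n\to0$ is small enough for Proposition 3.1.

**Step 2 (Compactness).** Let $\mu$ be the increment of $u_n^i(t)$ over an interval of length $h$. In case i), Jensen's inequality and (3.3) give $\mu\ln(1+\mu/h)\le C_T$. Considering separately $\mu\le\sqrt h$ and $\mu>\sqrt h$, we get $\mu\le C_T/\ln(1+1/h)$. In case ii), (3.2) gives $\mu\le C(h/t)^{1-1/p}$.

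The equation bounds by $C/h^2$ the time derivative of the mollification of $u_n$ at scale $h\le1$. Hence $(u_n)$ is equicontinuous on compact subsets of $\{t\ge0\}$ in case i), and of $\{t>0\}$ in case ii).

**Step 3 (The limit).** Along a subsequence, $u_n\to u$ locally uniformly and $\partial_xu_n\to\partial_xu$ weakly as measures. So $u$ solves (P). The bounds on $w$ pass to the limit by lower semicontinuity. Inequality (2.1) turns the modulus in space into the stated modulus in space and time.

Finally, $|\int(u_n(t)-u_n(0))\zeta|\le C_\zeta t$ for every test function $\zeta$. Thus $u(t)\to u_0$ in distributions. By monotonicity the convergence holds in $L^1_{loc}$, and it is locally uniform if $u_0$ is continuous. $\square$

### 4.2 Proof of Corollary 1.2

i) Put $R=\sum_{i<j}(a^i-a^j)^2\xi_i\xi_j$. If $a=\nabla Q$, take $\theta^i=KQ$ for every $i$. If $M=2$, take $\theta^2=0$ and $\theta^1_{,2}=K(a^2-a^1)$. In both cases
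$$\xi\cdot B\xi=\xi\cdot Da\,\xi+KR.$$
On the compact set of pairs $(u,\xi)$ with $\xi\ge0$ and $|\xi|=1$, we have $R\ge0$, and the first term is positive where $R=0$. So (K$_\nu$) holds with $\nu>0$ for large $K$.

ii) Let $u_*$ be the given point. Let $I$ be a minimal subset of the support of $\xi$ for which the symmetric block $A=Da(u_*)_{I\times I}$ is not copositive. The minimum $-c<0$ of $\zeta\cdot A\zeta$ on the unit simplex is then attained only at interior points. A minimizer satisfies $A\zeta=-c\mathbf 1$.

The matrix $A$ is invertible. Indeed, a nonzero null vector would be orthogonal to $\mathbf 1$, and moving $\zeta$ along it would produce a minimizer on the boundary.

Let $a_*$ be the common value of $a^i(u_*)$ for $i\in I$. The inverse function theorem gives a curve $\psi(s)$ through $u_*$, whose components outside $I$ are constant, with $a^i(\psi(s))=a_*-s$ for $i\in I$. Since $\psi'(0)=\zeta/c$, the components in $I$ increase for small $s$.

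Then $u=\psi(z)$ solves (P) whenever $\partial_tz+(a_*-z)\partial_xz=0$. Take $z_0$ small and smooth, with $0\le z_0'\le1$ and $z_0'=1$ on an interval. The solution is Lipschitz before $t=1$ and develops a jump at $t=1$. By Theorem 1.4 i), every monotone solution agrees with it for $t<1$. $\square$

## 5. Tools for the counterexamples

### 5.1 Time-dependent coefficients

We shall work with the system
$$\partial_tv^i+\big(\kappa_i(t)v^{3-i}+b_i(t)\big)\partial_xv^i=0,\qquad i=1,2,\quad v\in[0,1]^2,\tag{S}$$
where $\kappa_i,b_i\in C_c^\infty(\mathbb R)$ and $\kappa_1+\kappa_2\ge0$. Two more unknowns make it autonomous.

**Lemma 5.1 (Embedding).** *Let $v_0$ be continuous, nondecreasing, and constant on each side of a bounded interval. There are $\lambda\in(0,1)$, a nondecreasing $\chi$ with $\chi'\in C_c^\infty$, and a $4\times4$ system satisfying (H1), (H2), with the following property. For $T\le2$, its monotone solutions on $[0,T)$ with data $(v_0(x/\lambda),\chi,\chi)$ are exactly the maps*
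$$\big(v(t,e^{-t}x/\lambda),\ \chi(x-t),\ \chi(x+t)\big),$$
*where $v$ is a monotone solution of (S) with data $v_0$.*

**Proof.** Take $|\chi|\le4$ with $\chi(x)=x$ on $[-3,3]$, and $U=[0,1]^2\times[-4,4]^2$. With $\tau=(u^4-u^3)/2$, set $a^3=1$, $a^4=-1$ and
$$a^i=\frac{u^3+u^4}2+\lambda e^\tau\big(\kappa_i(\tau)u^{3-i}+b_i(\tau)\big),\qquad i=1,2.$$
For $i=1,2$ we have $a^i_{,i}=0$, while $a^i_{,3}$ and $a^i_{,4}$ equal $\frac12+O(\lambda)$. Also $a^1_{,2}+a^2_{,1}\ge0$. So (H2) holds for small $\lambda$.

Any solution has $u^3=\chi(x-t)$ and $u^4=\chi(x+t)$. For $|x|\le1$ and $t\le2$, this gives $\tau=t$ and $(u^3+u^4)/2=x$. In this region, the substitution $X=\lambda e^t\tilde X$ turns the equations for the level curves of $u^1,u^2$ into those for (S). The curves $\tilde X$ are bounded independently of $\lambda$, so the curves $X$ stay in $|x|<1$ for small $\lambda$. Lemma 2.1 concludes the proof. $\square$

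Fix a smooth $\varphi$ supported in $[0,1]$, with $0<\varphi\le2$ on $(0,1)$ and $\int\varphi=1$. Let $\varphi_I$ be its rescaling to an interval $I$, again with integral $1$.

A *move of duration $\sigma$* on $I$ is the choice $(\kappa,b)=\sigma\varphi_I(t)(\bar\kappa,\bar b)$, where the constants satisfy
$$\bar\kappa_1+\bar\kappa_2\ge0,\qquad|\bar\kappa_iv+\bar b_i|\le2\quad\text{for }v\in[0,1].$$
After a change of time, a move runs the system with constant coefficients $(\bar\kappa,\bar b)$ for the time $\sigma$. Moves with $\bar\kappa=0$ translate each component by any prescribed amount. A countable family of moves, on non-overlapping intervals in $[0,2]$, has smooth coefficients provided
$$\sum_{\text{moves}}\sigma|I|^{-k}<\infty\qquad\text{for every }k.\tag{5.1}$$

### 5.2 One mass passing through another

Let $p,q>0$ with $r=p+q\le1/4$. A *pass* is an evolution of particles $X(s,\alpha)$, $0<\alpha<p$, and $Y(s,\beta)$, $0<\beta<q$, governed by
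$$\dot X(\alpha)=-|\{\beta:Y(\beta)<X(\alpha)\}|,\qquad\dot Y(\beta)=\pm1+|\{\alpha:X(\alpha)<Y(\beta)\}|.\tag{5.2}$$
The sign is fixed during the pass, and all the $Y$-particles may sit at one point. Every relative velocity $\dot Y-\dot X$ has the chosen sign and has size between $1-r$ and $1+r$. Put
$$\Gamma=\frac r{1-2r},\qquad\gamma=\frac q{1+2r}\ge\frac{2q}3.$$

**Lemma 5.2 (Passes).** *For bounded nondecreasing initial positions, (5.2) has a unique solution, and each family keeps its order. Moreover:*

*a) For two solutions, $\|X-\tilde X\|_\infty+\|Y-\tilde Y\|_\infty$ never exceeds $e^\Gamma$ times its initial value.*

*b) Distances between $X$-particles decrease, by a total factor at least $e^{-2q}$. Distances between $Y$-particles increase, by a total factor at most $e^{2p}$.*

*c) Suppose the $Y$-family has gone entirely from one side of the $X$-family to the other. Then distances between $X$-particles have been multiplied by at most $e^{-\gamma}$.*

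**Proof.** Consider two families of Lipschitz paths with $\dot X\in[-q,0]$ and $\dot Y\in\pm1+[0,p]$. On a bounded time interval, let $E=\sup|X-\tilde X|+\sup|Y-\tilde Y|$. A given pair $(\alpha,\beta)$ is ordered differently in the two families during a time at most $E/(1-r)$. Hence the time integrals of the right sides of (5.2) differ by at most $rE/(1-r)$ in total.

The contraction principle gives existence and uniqueness. For two solutions we get $E\le E_0+rE/(1-r)$, where $E_0$ is the initial discrepancy. Thus $E\le(1+\Gamma)E_0$, which proves a). The same estimate shows that two particles of one family that meet stay together. So the order is preserved.

The distance $d$ between two $X$-particles decreases at a rate equal to the $Y$-mass between them. Each $Y$-particle stays between them for a time at most $d(0)/(1-r)$. Hence
$$d(s)\ge\Big(1-\frac q{1-r}\Big)d(0)\ge e^{-2q}d(0).$$
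Similarly, the distance between two $Y$-particles increases and satisfies $d(s)\le d(0)+p\,d(s)/(1-r)$. This proves b).

In case c), each $Y$-particle has spent a time at least $d(s)/(1+r)$ between the two $X$-particles. Therefore $d(s)\le d(0)/(1+\frac q{1+r})\le e^{-\gamma}d(0)$. $\square$

### 5.3 Packets and steps

Let $J$ be a large integer. For $j\ge J$, let $x_j=4^{-j}$, and choose lengths $\ell_j\le8^{-j}$ and masses $m_j$ with $\sum m_j\le1/4$. Define $v_0$ by $v_0(-\infty)=0$ and
$$\partial_xv^i_0=\sum_{j\equiv i\ (\mathrm{mod}\ 2)}\frac{m_j}{\ell_j}\,\varphi\Big(\frac{x-x_j}{\ell_j}\Big).\tag{5.3}$$
Put $\mu_j=m_{j+2}+m_{j+4}+\cdots$. The *packet* $P_j$ is the family of level curves of $v^i$, $i\equiv j$, with levels in $(\mu_j,\mu_j+m_j)$. Its *width* is the diameter of its set of positions.

Given $j$, let $V$ be the component containing $P_j$, and let $V'$ be the other one. A *step of index $j$* has three phases.

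1. Translate $V'$ by an amount $h$ with $|h-\frac34x_j|\le x_j/25$.
2. Perform a finite or infinite sequence of moves, of total duration $S\le8^{-j}$.
3. Translate $V$ by minus the displacement that phase 2 would give it where $V'=0$. Translate $V'$ by $-h$ minus the displacement that phase 2 would give it where $V=\mu_j$.

Over a whole step, every level curve of every solution is displaced by at most $4S$.

**Lemma 5.3 (Only two packets interact).** *Suppose that, at the start of a step of index $j$, each $P_i$ lies within $\max(x_i,x_j)/100$ of $x_i$.*

*Then each $P_i$ with $i\ne j,j+1$ moves rigidly. Its net displacement depends neither on the solution nor on $h$, and it is zero if $i\ge j+2$.*

*During phase 2, the value of $V'-\mu_{j+1}$ on a curve of $P_j$ is the mass of $P_{j+1}$ to its left. The same holds with the two packets exchanged.*

**Proof.** Phase 2 displaces any curve by at most $2\cdot8^{-j}\le x_j/100$. Throughout that phase, the packets therefore lie as follows, from left to right:

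- those of $V$ with $i\ge j+2$, in $(-\infty,x_j/2)$;
- those of $V'$ with $i\ge j+3$, in $(x_j/2,\,0.9x_j)$;
- $P_j$ and $P_{j+1}$, in $(0.9x_j,\,1.1x_j)$;
- each $P_i$ with $i<j$, in $(x_i/2,\,2x_i)$.

On each packet other than $P_j$ and $P_{j+1}$, the other component is thus a known constant. This constant is $0$ on the first group and $\mu_j$ on the second. All the claims follow from Lemma 2.1. $\square$

In particular, a move in phase 2 can realize a pass. The velocities $-(V'-\mu_{j+1})$ for $V$ and $\pm1+(V-\mu_j)$ for $V'$ give (5.2) with $X=P_j$ and $Y=P_{j+1}$. The symmetric choice exchanges the two roles. In both cases $\bar\kappa_1+\bar\kappa_2=0$.

## 6. Proof of Theorem 1.3

The idea is that a very narrow packet hands its entropy to the next larger packet, with almost no loss. Under the hypothesis on $\Phi$, small packets can carry unbounded entropy.

**Step 1 (The data).** Take $m_j=2^{-j^2}$ and $\ell_j=2^{-j^3}$, except along a sequence $j_1<j_2<\cdots$, where we take
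$$\ell_{j_k}=\exp(-k/m_{j_k}).$$
Since $\Phi(w)=o(w\ln w)$, we can choose $j_k$ so large that, for $j=j_k$,
$$\ell_j\le2^{-j^3}\qquad\text{and}\qquad\ell_j\Phi(2km_j/\ell_j)\le2^{-k}.$$
For any fixed $\lambda>0$, the other packets contribute $O(j^3m_j)$ to $\int\Phi(\partial_xv^i_0/\lambda)$. So this integral is finite. By Lemma 5.1, it suffices to choose smooth coefficients for which (S) has no monotone solution on any $[0,T)$.

**Step 2 (The coefficients).** For each $j$, consider a model problem with $p=m_j$ and $q=m_{j+1}$. Write $r_j,\Gamma_j,\gamma_j$ for the associated constants. The family $X$ starts with the initial shape of $P_j$, and $Y$ is a point mass at its left end.

Perform passes numbered $n=0,1,2,\dots$, with alternating signs starting from $+$. Stop each pass when $Y$ reaches the opposite end of $X$. By Lemma 5.2 c), the width of $X$ after $n$ passes is at most $\ell_je^{-n\gamma_j}$. Hence the durations satisfy
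$$\sigma_{j,n}\le\tfrac43\ell_je^{-n\gamma_j},\qquad\sum_{n'\ge n}\sigma_{j,n'}\le\frac{4\ell_j}{m_{j+1}}e^{-n\gamma_j}.\tag{6.1}$$
In particular, the total duration is at most $8^{-j}$, and all the $X$-particles converge to a single point.

On $[1/(j+1),1/j]$ we place a step of index $j$ whose phase 2 consists of these passes. We give each translation an interval of length at least $cj^{-2}$, and pass $n$ an interval of length at least $cj^{-2}(n+1)^{-2}$.

It remains to fix $h$. Let $x_j^*$ be $x_j$ plus the sum of the rigid displacements of $P_j$ in the steps of index greater than $j$, as computed in Lemma 5.3. Start the model with its left end at $x_j^*$. Let $y_j$ be its limit point, shifted by the phase 3 translation of $V$. Both $x_j^*$ and $y_j$ equal $x_j+O(8^{-j})$, and neither depends on any choice of $h$. So $h=x_j^*-y_{j+1}$ is admissible.

The translations contribute $O(\sum_j4^{-j}j^{2k})$ to (5.1). By (6.1), the passes contribute $O(\sum_j\ell_jj^{2k}m_{j+1}^{-2k-1})$. Both sums are finite, so the coefficients are smooth.

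**Step 3 (The contradiction).** Suppose that $v$ is a monotone solution on $[0,T)$, and consider indices with $1/j<T$. Before the step of index $j$, every curve has been displaced by at most $4\sum_{i>j}8^{-i}$. So Lemma 5.3 applies to each step.

Let $\delta_j$ be the supremum of the distances from $y_j$ to the curves of $P_j$ at time $1/j$. Since $v$ is continuous, $\delta_j>0$.

At the start of phase 2, the packet $P_j$ agrees exactly with the model, and $P_{j+1}$ lies within $\delta_{j+1}$ of the model point mass. By Lemma 5.2 a), the discrepancy after $n$ passes is at most $\delta_{j+1}e^{n\Gamma_j}$. During the remaining passes, both the true and the model velocities of $P_j$ lie in $[-m_{j+1},0]$. Using (6.1), we obtain
$$\delta_j\le4\ell_j,\qquad\delta_j\le\delta_{j+1}e^{n\Gamma_j}+4\ell_je^{-n\gamma_j}\quad\text{for every }n\ge0.\tag{6.2}$$

Put $N_j=\ln(1/\delta_j)$, which is positive and finite. The choice $n=\lfloor N_{j+1}/(\Gamma_j+\gamma_j)\rfloor$ gives
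$$N_j\ge\frac{\gamma_j}{\Gamma_j+\gamma_j}N_{j+1}-1.$$
Since $\Gamma_j+\gamma_j\le(m_j+2m_{j+1})/(1-2r_j)$, it follows that
$$m_jN_j\ge\pi_j\,m_{j+1}N_{j+1}-m_j,\qquad\pi_j=\frac{1-2r_j}{1+2r_j}\cdot\frac{m_j}{m_j+2m_{j+1}}<1.$$
The product $\Pi=\prod_j\pi_j$ is positive, because $\sum r_j$ and $\sum m_{j+1}/m_j$ converge. The first bound in (6.2) gives $m_{j_k}N_{j_k}\ge k-1$. Iterating, we find
$$m_jN_j\ge\Pi\,(k-1)-1\qquad\text{whenever }j_k>j.$$
Letting $k\to\infty$ contradicts $N_j<\infty$. $\square$

## 7. Non-uniqueness

### 7.1 Checking the entropy estimate

**Lemma 7.1.** *Let $u$ be a monotone solution, absolutely continuous in $x$, whose data satisfy (H3). Assume that each $a^i_{,j}w^iw^j$ is integrable on $(0,t)\times\mathbb R$. Assume also that, along almost every level curve of $u^i$, the function $\ln w^i$ is absolutely continuous with derivative $-\partial_x[a^i(u)]$. Then the left side of (1.1) is at most*
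$$\sum_i\int\bar f(w_0^i)+\frac te\sum_{i,j}\max|a^i_{,j}|\,\|w_0^j\|_{L^1}.$$

**Proof.** Using the level $\alpha$ as variable, $\int\bar f(w^i)\,dx=\int\bar f(w^i)/w^i\,d\alpha$. Along a level curve, the last integrand has derivative $-(w^i-1/e)^+\,\partial_x[a^i(u)]/w^i$. Integrate, and use $|w-(w-1/e)^+|\le1/e$. $\square$

This is the bound that [6, 7] obtain for their approximations. Under (H2), it implies that $w(t)$ is bounded in $L\log L$ on bounded time intervals.

### 7.2 Proof of Theorem 1.4 ii)

The datum is a stationary solution, since each component vanishes where the other varies.

Define $G(r)=0$ for $r\le0$, and $\int_0^{G(r)}dh/\omega(h)=r$ for $r>0$. Then $G$ is $C^1$ and convex, with $G'=\omega(G)$. For $t\ge0$, the equation
$$x=G(r)-G(t-r)$$
defines a continuous function $r(t,x)$, increasing in $x$. Set
$$u^1=G'(r),\qquad u^2=-G'(t-r).$$
This map is continuous, nondecreasing in $x$, and equal to $u_0$ at $t=0$. The curves $r=\text{const}$ have speed $u^2$, and the curves $t-r=\text{const}$ have speed $u^1$. By Lemma 2.1 it is a solution.

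It is not stationary, because $u^1(t,0)=G'(t/2)>0$ for $t>0$. Remaining stationary until an arbitrary time, and then following this solution, gives a continuum of solutions.

Finally,
$$w^1=\frac{G''(r)}{G'(r)+G'(t-r)},\qquad w^2=\frac{G''(t-r)}{G'(r)+G'(t-r)}.$$
So $\ln w^1$ has derivative $-w^2$ along the level curves of $u^1$, and symmetrically for $w^2$. Consequently
$$\iint w^1w^2\le\int_0^{\omega(1)}\ln\frac{2\omega(1)}\alpha\,d\alpha<\infty.$$
Lemma 7.1 applies when $\omega'\in L\log L$. $\square$

### 7.3 Proof of Theorem 1.4 iii)

Before time $1$, each packet compresses the next smaller one. After time $1$, each packet pushes the next larger one to the left or to the right, and there are two consistent ways of doing so.

**Step 1 (The data).** In (5.3), take
$$m_j=2^{-(j!)^2},\qquad\rho_j=\exp\Big(-\frac1{2m_{j-1}}\Big),\qquad\ell_J=\rho_J,\qquad\ell_j=m_j^{1/j}=m_{j-1}^{\,j}\quad(j>J).$$
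Then $\sum m_j\ell_j^{-k}<\infty$ for every $k$, so $v_0$ is smooth. Put $d_j=8^{-j}m_{j+1}/2$. For large $J$ and all $j\ge J$,
$$2\rho_j\le\ell_{j+1},\qquad2\rho_j<d_{j+1},\qquad\exp(2m_{j+1}m_j^{-2})\le2.\tag{7.1}$$

We use each index $j$ in two steps. By Lemma 5.3, the packet $P_i$ has a net displacement only in steps of index at least $i-1$. So it lies within $O(8^{-i})$ of $x_i$ between steps, and the hypothesis of that lemma persists.

**Step 2 (Compression).** Place a step of index $j$ on $[1-1/j,\,1-1/(j+1)]$. Suppose inductively that $P_j$ has width at most $\rho_j$ at its start. At that time $P_{j+1}$ still has its initial shape.

In phase 1, bring the left end of $P_{j+1}$ to the right end of $P_j$. In phase 2, perform $m_j^{-2}$ passes with $X=P_{j+1}$ and $Y=P_j$, with alternating signs starting from $+$. Stop each pass as soon as the crossing is complete.

By Lemma 5.2 and (7.1), the width of $P_j$ stays below $2\rho_j$. Each pass therefore lasts at most $3\ell_{j+1}$. The final width of $P_{j+1}$ is at most $\exp(-1/(2m_j))=\rho_{j+1}$, which continues the induction.

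The total duration is at most $3m_j^{j-1}\le8^{-j}$. We give each pass an interval of length at least $cj^{-2}m_j^2$. Then (5.1) holds, because $\ell_{j+1}=m_j^{j+1}$.

By Lemmas 2.1 and 5.2, these motions define a solution that is Lipschitz on $[0,t]\times\mathbb R$ for each $t<1$. It is smooth there, by Theorem 1.4 i) and the classical fact that a smooth solution persists while its gradient stays bounded [13, Chapter 2].

Each packet moves rigidly near $t=1$ and has a limit at that time. Since $\sum m_j<\infty$, the solution extends continuously to $t=1$. There $P_j$ has width at most $2\rho_j$.

**Step 3 (Two continuations).** Place a step of index $j$ on $[1+1/(j+1),\,1+1/j]$. Its phase 2 is a single move of duration $8^{-j}$, with velocities
$$V'-\mu_{j+1}-\tfrac12m_{j+1}\quad\text{for }V,\qquad V-\mu_j-\tfrac12m_j\quad\text{for }V'.$$
Here $\bar\kappa_1=\bar\kappa_2=1$. With intervals of length at least $cj^{-2}$, condition (5.1) holds.

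Let $x_j^*$ be the left end of $P_j$ at time $1$, plus its rigid displacements in those new steps that have index greater than $j$. Let $y_j$ be $x_j^*$ shifted by the phase 3 translation of $V$. Choose $h=x_j^*-y_{j+1}$.

Suppose that at the start of this step the left end of $P_{j+1}$ is at $y_{j+1}+s\,d_{j+1}$, with $s=\pm1$. By (7.1), after phase 1 the packets $P_j$ and $P_{j+1}$ are disjoint, with $P_{j+1}$ on the side $s$ of $P_j$. They then move apart rigidly, with velocities $-sm_{j+1}/2$ and $sm_j/2$ respectively. At the end of the step, the left end of $P_j$ is at $y_j-s\,d_j$.

Thus each of the two sign sequences $s_j=(-1)^j$ and $s_j=-(-1)^j$ prescribes a consistent rigid motion of all the packets. In this motion, the left end of $P_j$ is at $y_j+s_jd_j$ at time $1+1/j$. Each packet's motion is continuous at $t=1$, since its displacement up to time $1+1/j$ is $O(4^{-j})$.

Summing over the packets gives two continuous functions. Both solve (S), by Lemmas 2.1 and 5.3, and they differ at every time $1+1/j$. Lemma 5.1 turns them into two solutions of one autonomous system.

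**Step 4 (The entropy estimate).** Each packet changes shape only before time $1$, while the solution is smooth. Otherwise it is only translated, and dilated by the factor $e^t$. So the identity for $\ln w^i$ required in Lemma 7.1 holds along the level curves.

By Lemma 5.2 b) and (7.1), the total variation in time of $\ln\partial_xv^i$ along a curve of $P_j$ is at most $2/m_{j-1}+1$. Integrating over the levels gives, for $i=1,2$,
$$\iint|a^i_{,3-i}|\,w^1w^2\le\sum_jm_j\Big(\frac2{m_{j-1}}+1\Big)<\infty.$$
The remaining products are integrable because $w^3$ and $w^4$ are bounded. Lemma 7.1 gives (1.1) for both solutions. $\square$

## References

[1] M. Al Zohbi, A. El Hajj, M. Jazar, *Global existence to a diagonal hyperbolic system for any BV initial data*, Nonlinearity 34 (2021).

[2] L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford University Press, 2000.

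[3] M. Cannone, A. El Hajj, R. Monneau, F. Ribaud, *Global existence for a system of non-linear and non-local transport equations describing the dynamics of dislocation densities*, arXiv:0901.0219.

[4] R. M. Chen, A. F. Vasseur, C. Yu, *Non-uniqueness for continuous solutions to 1D hyperbolic systems*, arXiv:2407.02927.

[5] R. W. Cottle, G. J. Habetler, C. E. Lemke, *On classes of copositive matrices*, Linear Algebra Appl. 3 (1970).

[6] A. El Hajj, R. Monneau, *Global continuous solutions to diagonalizable hyperbolic systems with large and monotone data*, arXiv:0804.4137.

[7] A. El Hajj, R. Monneau, *Diagonal hyperbolic systems with large and monotone data, Part I: Global continuous solutions*, arXiv:0904.1841; journal version in J. Hyperbolic Differ. Equ. 7 (2010).

[8] A. El Hajj, R. Monneau, *Uniqueness results for diagonal hyperbolic systems with large and monotone data*, J. Hyperbolic Differ. Equ. 10 (2013), 461–494.

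[9] W. F. Osgood, *Beweis der Existenz einer Lösung der Differentialgleichung $dy/dx=f(x,y)$ ohne Hinzunahme der Cauchy–Lipschitz'schen Bedingung*, Monatsh. Math. Phys. 9 (1898).

[10] B. Jourdain, J. Reygner, *A multitype sticky particle construction of Wasserstein stable semigroups solving one-dimensional diagonal hyperbolic systems with large monotonic data*, arXiv:1501.01498.

[11] D.-X. Kong, C. Wei, Q. Zhang, *Formation of singularities in one-dimensional Chaplygin gas*, arXiv:1311.3474.

[12] P. D. Lax, *Hyperbolic Systems of Conservation Laws and the Mathematical Theory of Shock Waves*, SIAM, 1973.

[13] A. Majda, *Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables*, Springer, 1984.

[14] L. Monasse, R. Monneau, *Gradient entropy estimate and convergence of a semi-explicit scheme for diagonal hyperbolic systems*, SIAM J. Numer. Anal. 52 (2014), 2792–2814.
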